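# A Perron–Frobenius theorem for Markov processes on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension one, the Gibbs measure of a positive weight is encoded by Perron–Frobenius eigenvectors. In dimension two, D. Simon has defined boundary eigen-elements on half-strips and corners and has shown that, when they exist, they produce a translation-invariant Gibbs measure. Existence and the converse were left open, and we settle both. We reduce the eigen-element conditions to a finite system of equations in an algebra with a trace, and we characterise the Gibbs measures produced by its positive solutions. For a strictly positive face weight, all translation-invariant Gibbs measures are obtained from a single family of bounded operators, and the only eigenvalue of a bounded positive solution is the exponential of the pressure. Bounded positive solutions also exist for the six-vertex model with arbitrary positive weights. For general non-negative weights, existence can fail and is undecidable.

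## 1. Introduction

### 1.1. Context and overview

This paper is about the two-dimensional counterpart of the Perron–Frobenius theorem.

In dimension one, the algebraic description of Gibbs measures has two halves. First, non-negative left and right eigenvectors of the weight matrix give consistent boundary weights on all segments, and Kolmogorov's theorem turns these into a measure. Second, for a positive matrix such eigenvectors exist, and their eigenvalue is the exponential of the pressure.

Simon [18] has carried the first half over to the square lattice. He writes the boundary weight of a rectangle as a product of operators, one for each boundary edge and one for each corner. Using the guillotine operad, he defines what it means for these operators to be eigen-elements "up to morphisms" of a face weight. His main result [18, Theorem 10] states that eigen-elements with non-negative boundary weights produce a translation-invariant Gibbs measure.

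The hypothesis of that theorem has been checked for two models of independent lines [18, §5.2] and, in its Gaussian version, by Bodiot and Simon [4]. A Bethe Ansatz construction for the six-vertex model is announced in [18, §6.4]. Three questions remain:

- Do eigen-elements exist for a given weight [18, §8.2.5]?
- Is every translation-invariant Gibbs measure reached [18, §5.7.2]?
- What fixes the eigenvalue, given that the morphisms can absorb it [18, §5.3.3]?

We answer all three.

### 1.2. The results in a nutshell

We require the morphisms to be conjugations. On the South side, the half-strip operators $A(x)$ come with operators $s(w)$ and $t(z)$ such that
$$t(w)s(z)=\delta_{wz},\qquad \sum_w s(w)t(w)=1,\qquad \sum_{x,z,w}\mathsf W(x,z,y,w)\,s(w)A(x)t(z)=\Lambda A(y).$$
Four corner operators link the four sides, and a trace closes the product. This is a finite system. A solution is *positive* if its boundary weights are non-negative, and *bounded* if the algebra is normed and the trace is continuous. Let $P$ be the pressure.

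| | Dimension one | Dimension two |
|---|---|---|
| Unknowns | two vectors | side and corner operators |
| Closing operation | scalar product | trace |
| Existence | positive matrix | positive face weight |
| Eigenvalue | $e^P$ | $e^P$, for bounded positive solutions |
| Gibbs measures obtained | the unique one | all translation-invariant ones |

The results are the following.

- **Theorem 1.** For any non-negative weight, Simon's construction and the finite system produce the same measures. These are exactly the translation-invariant Gibbs measures in which every local defect has a finite weight.
- **Theorem 2.** The eigenvalue of a bounded positive solution is the exponential of the free energy density of its measure.
- **Theorem 3.** For positive weights, and more generally for weights with a safe state, one family of bounded operators with eigenvalue $e^P$ produces all translation-invariant Gibbs measures. No mixing or integrability is assumed, and critical points are included.
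- **Theorem 4.** A bounded positive solution with eigenvalue $e^P$ exists for irreducible weights with normal transfer matrices. This covers the six-vertex model in all its phases.
- **Theorem 5.** Some hypothesis is necessary. A weight that tiles the plane may have no positive solution. It may also have no bounded positive solution even after deleting tiles. Existence is undecidable.

### 1.3. A map of the paper

Section 2 is probabilistic and describes consistent boundary weights. Section 3 introduces the finite system, solves it, and relates it to the guillotine operad. Section 4 treats bounded solutions and Section 5 the obstructions. Section 6 says what remains open.

### 1.4. Relations with other approaches

The shape of our equations is not new. Corner and half-line transfer matrices are due to Baxter [2, 3]. Equations (3.1)–(3.3) below are versions, without spectral parameter, of the unitarity, exchange and homogeneity relations of the vertex operators of Foda, Jimbo, Miwa, Miki and Nakayashiki [9, 12]. In those works the infinite-lattice derivation is heuristic, and the operators are realised by representation theory or free fermions for off-critical integrable models. Finite-dimensional truncations underlie the corner transfer matrix algorithms [15, 8]. A local characterisation of exact eigenstates among finite-dimensional injective matrix product states is proved in [11]. Relations (3.1) are those of Cuntz [6], without the involution. Our contribution is the solvability of the system without integrability, and the classification of the resulting measures.

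Theorem 1 plays for $\mathbb Z^2$ the role of Zachary's correspondence between boundary laws and Markov chains on trees [19]. Our trace is obtained by an inductive limit in the spirit of Krieger's dimension group [14]. The entropy estimate of Section 2 is classical (see [10]), and the norm estimates of Section 4.4 are close to the transfer matrix bounds of Calkin and Wilf [5].

## 2. Probabilistic formalism

### 2.1. Face weights and Gibbs measures

Let $S_1$ and $S_2$ be finite sets with at most $N$ elements. A configuration $\omega$ gives a value in $S_1$ to each horizontal edge of $\mathbb Z^2$ and a value in $S_2$ to each vertical edge. The sides of a face or of a rectangle are numbered by $a\in\mathbb Z/4\mathbb Z$, counter-clockwise, starting with the South side. We set $\Sigma_0=\Sigma_2=S_1$ and $\Sigma_1=\Sigma_3=S_2$.

A *face weight* is a function $\mathsf W(x_0,x_1,x_2,x_3)\ge0$ of $x_a\in\Sigma_a$. It *tiles the plane* if some configuration gives a positive weight to every face.

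A *domain* $D$ is a finite set of faces. Its boundary $\partial D$ consists of the edges that belong to exactly one of these faces. For a configuration $\xi$ on $\partial D$, the partition function $Z_D(\xi)$ is the sum, over the values of the interior edges, of the product of the face weights. The pressure is
$$P=\lim_{n\to\infty}n^{-2}\log\sum_\xi Z_{[0,n]^2}(\xi).$$

In the sequel, *Gibbs measure* always means translation-invariant Gibbs measure. This is a translation-invariant probability $\mu$ such that, for every rectangle $R$, almost surely $Z_R(\omega_{\partial R})>0$ and the interior has the conditional law $\prod\mathsf W/Z_R$ given the boundary. Letting $R$ grow, the same formula gives the law of the interior of any domain, given all the other edges. Gibbs measures exist whenever $\mathsf W$ tiles the plane [17, Chapters 3 and 4].

We write $\mu(\xi)$ for the probability of a finite pattern. The free energy density of $\mu$ is
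$$f(\mu)=h(\mu)+\mathbb E_\mu\log\mathsf W,$$
where $h(\mu)$ is the entropy per face.

**Lemma 2.1** (mean partition function). *For every Gibbs measure and every domain,*
$$|D|f(\mu)-|\partial D|\log N\ \le\ \mathbb E_\mu\log Z_D(\omega_{\partial D})\ \le\ |D|f(\mu).$$

*Proof.* Let $H_D$ be the conditional entropy of the interior of $D$ given $\partial D$. By the Gibbs property, $\mathbb E_\mu\log Z_D=H_D+|D|\,\mathbb E_\mu\log\mathsf W$.

Attach to each face the pair $\eta$ of values on its South and West edges. Then $h(\mu)$ is the entropy of one such pair given its lexicographic past, and the chain rule gives
$$H(\eta_D\mid\eta_{D^c})\le|D|h(\mu)\le H(\eta_D).$$
The family $\eta_D$ consists of the interior of $D$ and a part of $\partial D$. Hence $H(\eta_D)\le H_D+|\partial D|\log N$. Moreover $H_D$ is the entropy of the interior given all the other edges, so $H_D\le H(\eta_D\mid\eta_{D^c})$. ∎

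### 2.2. Consistent boundary weights and defects

For rectangles $R\subset R'$, let $K_{R'R}(\xi',\xi)$ be the partition function of the faces of $R'\setminus R$, with values $\xi'$ on $\partial R'$ and $\xi$ on $\partial R$. It vanishes if $\xi'$ and $\xi$ disagree on a common edge. In matrix notation,
$$K_{R''R}=K_{R''R'}K_{R'R},\qquad Z_{R'}=K_{R'R}Z_R .$$

**Definition 2.1** (consistent family). A *consistent family* with eigenvalue $\Lambda>0$ is a collection of functions $g_R\ge0$ of the boundary configurations, invariant under translations, such that
$$g_{R'}K_{R'R}=\Lambda^{|R'|-|R|}g_R,\qquad \sum_\xi g_R(\xi)Z_R(\xi)=\Lambda^{|R|}.\tag{2.1}$$

By Kolmogorov's theorem, such a family defines a Gibbs measure whose marginal on $R$ is $\Lambda^{-|R|}g_R\prod\mathsf W$. The first equation in (2.1) must hold for all $\xi$, including those with $Z_R(\xi)=0$. Such a $\xi$ is a defect: it is never observed, but it may have an admissible exterior.

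**Definition 2.2** (defect weights). For a Gibbs measure $\mu$, set
$$g^\mu_R(\xi)=\sup_{R'\supset R}\ \mathbb E_\mu\!\left[\frac{K_{R'R}(\omega_{\partial R'},\xi)}{Z_{R'}(\omega_{\partial R'})}\right]\in[0,\infty].$$

**Proposition 2.2.** *A Gibbs measure $\mu$ is defined by a consistent family if and only if all the $g^\mu_R(\xi)$ are finite. In that case $(\Lambda^{|R|}g^\mu_R)$ is such a family for every $\Lambda>0$. If $Z_R(\xi)>0$, then $g^\mu_R(\xi)=\mu(\xi)/Z_R(\xi)$.*

*Proof.* Multiplying $g_R$ by $\Lambda^{-|R|}$, we may assume $\Lambda=1$. Let $g^0_R(\xi)=\mu(\xi)/Z_R(\xi)$ if $Z_R(\xi)>0$, and $g^0_R(\xi)=0$ otherwise. The expectation in Definition 2.2 equals $(g^0_{R'}K_{R'R})(\xi)$.

The Gibbs property on $R'$ gives $(g^0_{R'}K_{R'R})(\xi)\,Z_R(\xi)=\mu(\xi)$. Thus $g^0_{R'}K_{R'R}\ge g^0_R$, with equality where $Z_R>0$. Since the kernels compose and are non-negative, $g^0_{R'}K_{R'R}$ increases with $R'$, and $g^\mu_R$ is its limit. If this limit is finite, it is translation-invariant, satisfies (2.1) and defines $\mu$.

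Conversely, a consistent family $g$ that defines $\mu$ satisfies $g\ge g^0$. Hence $g_R=g_{R'}K_{R'R}\ge g^0_{R'}K_{R'R}$, and $g^\mu\le g$. ∎

## 3. A finite system of boundary equations

### 3.1. Definition

**Definition 3.1** (corner system). Let $\mathcal A$ be a real associative algebra whose unit is a sum of four orthogonal idempotents $e_a$. A *solution* with eigenvalue $\Lambda\ne0$ consists of elements
$$A_a(x),\ s_a(u),\ t_a(u)\in e_a\mathcal Ae_a\quad(x\in\Sigma_a,\ u\in\Sigma_{a+1}),\qquad U_a\in e_a\mathcal Ae_{a+1},$$
and of a linear form $\tau$ on $\mathcal A$ with $\tau(bc)=\tau(cb)$ and $\tau(U_0U_1U_2U_3)=1$, such that
$$t_a(u)s_a(v)=\delta_{uv}e_a,\qquad \sum_u s_a(u)t_a(u)=e_a,\tag{3.1}$$
$$\sum_{x_{a-1},x_a,x_{a+1}}\mathsf W(x_0,x_1,x_2,x_3)\,s_a(x_{a-1})A_a(x_a)t_a(x_{a+1})=\Lambda A_a(x_{a+2}),\tag{3.2}$$
$$A_a(x)U_a=U_as_{a+1}(x),\qquad t_a(u)U_a=U_aA_{a+1}(u).\tag{3.3}$$

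The equations have a geometric reading. Let $\epsilon_a$ be the direction in which side $a$ is travelled counter-clockwise. View $A_a$, $s_a$ and $t_a$ as unit steps in the directions $\epsilon_a$, $\epsilon_{a-1}$ and $\epsilon_{a+1}$, and $U_a$ as a null step. A word then draws a lattice path. Equation (3.1) erases a backtrack, (3.2) moves the path across a face, and (3.3) moves a corner along the path.

For finite sequences $x,u,v$, we write $\bar v$ for the reversal of $v$ and
$$\mathbf A_a(x)=A_a(x_1)\cdots A_a(x_p),\qquad \mathbf s_a(u)=s_a(u_1)\cdots s_a(u_n),\qquad \mathbf t_a(v)=t_a(v_n)\cdots t_a(v_1).$$
If $\xi_0,\dots,\xi_3$ are the four sides of a boundary configuration $\xi$, read counter-clockwise, we set
$$g_R(\xi)=\tau\big(\mathbf A_0(\xi_0)U_0\,\mathbf A_1(\xi_1)U_1\,\mathbf A_2(\xi_2)U_2\,\mathbf A_3(\xi_3)U_3\big).\tag{3.4}$$
The solution is *positive* if $\Lambda>0$ and $g_R\ge0$ for every rectangle. It is *bounded* if $\mathcal A$ is a normed algebra and $\tau$ is continuous.

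### 3.2. From solutions to Gibbs measures

Consider a rectangle with length $p$ along side $a$ and thickness $n$. Let $Z^a_{p,n}(y;u,x,v)$ be its partition function, where:

- $x$ lies on side $a$ and $y$ on the opposite side, both read in the direction $\epsilon_a$;
- $u$ lies on side $a-1$ and $v$ on side $a+1$, both read towards side $a$.

For $p=0$ we set $Z^a_{0,n}=\delta_{uv}$.

Multiplying $p$ copies of (3.2) and using (3.1) gives the case $n=1$ of the following identity. The general case follows by iteration:
$$\sum_{u,x,v}Z^a_{p,n}(y;u,x,v)\,\mathbf s_a(u)\mathbf A_a(x)\mathbf t_a(v)=\Lambda^{pn}\mathbf A_a(y).\tag{3.5}$$
Equation (3.3) gives
$$\mathbf A_{a-1}(u)U_{a-1}=U_{a-1}\mathbf s_a(u),\qquad U_a\mathbf A_{a+1}(\bar v)=\mathbf t_a(v)U_a.\tag{3.6}$$
We also need the flat rectangles, for which we set
$$g_{p,0}(y,y')=\tau\big(\mathbf A_0(y)U_0U_1\mathbf A_2(\overline{y'})U_2U_3\big).$$

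**Proposition 3.1.** *For every solution, the functions (3.4) satisfy (2.1). A positive solution therefore defines a Gibbs measure $\mu$. For such a solution $g_{p,0}\ge0$, and $g_{p,0}(y,y)$ is the probability $\mu(y)$ of seeing $y$ on a horizontal segment.*

*Proof.* By (3.5) and (3.6),
$$\sum_{u,x,v}Z^a_{p,n}(y;u,x,v)\,\mathbf A_{a-1}(u)U_{a-1}\mathbf A_a(x)U_a\mathbf A_{a+1}(\bar v)=\Lambda^{pn}\,U_{a-1}\mathbf A_a(y)U_a .\tag{3.7}$$
Inserted in the trace, this is the first equation of (2.1) when $R'$ extends $R$ on side $a$ only. The general case follows by composition.

If $R$ has size $(p,q)$, the same identity gives $\sum_\xi g_RZ_R=\Lambda^{pq}\sum_yg_{p,0}(y,y)$. The last sum equals $1$, because
$$\sum_y\mathbf A_0(y)U_0U_1\mathbf A_2(\bar y)=U_0\sum_y\mathbf s_1(y)\mathbf t_1(y)\,U_1=U_0U_1 .$$

Finally, take a positive solution and a rectangle $R$ of size $(p,1)$. By (3.7), $\Lambda^pg_{p,0}(y,y')$ is a sum of products of values of $Z_R$ and $g_R$, so it is non-negative. For $y'=y$, this sum is $\Lambda^p$ times the probability that the North side of $R$ carries $y$. ∎

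### 3.3. From boundary weights to traces

Consider the quiver with vertices $e_a$, with loops $A_a(x),s_a(u),t_a(u)$ at $e_a$, and with an arrow $U_a$ from $e_a$ to $e_{a+1}$. Let $\mathcal F$ be its path algebra. A basis of $\mathcal F$ is formed by the $e_a$ and the composable words $\gamma$, whose length we denote by $|\gamma|$. Let $I$ be the ideal generated by (3.1)–(3.3).

**Proposition 3.2** (construction of the trace). *Every consistent family $g$ with eigenvalue $\Lambda$ is given by (3.4) for a trace $\tau$ on $\mathcal F/I$. This trace is non-negative on words and depends linearly on $g$.*

*Proof.* Call a word a *loop* if it is closed in the quiver, contains each $U_a$ exactly once, and draws a closed lattice path. We set $\tau=0$ on all other basis elements. On a loop, we shall define $\tau$ by pushing the path out to a large rectangle.

*Step 1: matrices.* Fix a rectangle $R$ and a configuration $\xi$ on $\partial R$. For a vertex $m$ interior to $R$, let $\ell_a(m)$ be the perpendicular segment from $m$ to side $a$. Configurations on $\ell_a(m)$ are read starting from $m$.

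Consider a letter read from an interior vertex $m$ to an interior vertex $m'$. We attach to it a matrix $M_\xi$ whose rows are indexed by the configurations $\alpha$ on $\ell_a(m)$. Its columns are indexed by the configurations $\beta$ on $\ell_a(m')$, or on $\ell_{a+1}(m)$ if the letter is $U_a$. The entries are as follows.

- For $s_a(u)$, the entry is $\mathbf 1_{\alpha=u\beta}$. For $t_a(u)$, it is $\mathbf 1_{\beta=u\alpha}$.
- For $A_a(y)$, let $D$ be the column of faces between $\ell_a(m)$ and $\ell_a(m')$. The entry is $\Lambda^{-|D|}Z_D$, with $y$ on the edge $mm'$, with $\alpha$ and $\beta$ on the two segments, and with $\xi$ on $\partial R$.
- For $U_a$, let $D$ be the rectangle cut off from $R$ by $\ell_a(m)$ and $\ell_{a+1}(m)$. The entry is $\Lambda^{-|D|}Z_D$, with boundary values $\alpha$, $\beta$ and $\xi$.

These matrices satisfy the defining relations. Equation (3.1) is immediate. Equation (3.2) says that a column consists of its innermost face and a shorter column. The first equation of (3.3) says that the corner rectangle at $m$ consists of a column and the corner rectangle at $m'$. The second one is the same statement in the other direction.

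*Step 2: definition.* Draw a loop $\gamma$ in the plane, choose $R$ containing it in its interior, and let $M_\xi(\gamma)$ be the product of the matrices of its letters. Set
$$\tau(\gamma)=\sum_\xi g_R(\xi)\operatorname{Tr}M_\xi(\gamma).\tag{3.8}$$

This does not depend on $R$. Indeed, let $R'$ be obtained by adding one row to $R$ along side $a$. The letters $s_a$ and $t_a$ do not move along $\epsilon_a$. Hence the domains attached to $U_{a-1}$, to the letters $A_a$ and to $U_a$ cover each edge of side $a$ exactly once. In passing to $R'$, these domains gain each face of the new row exactly once. Each segment $\ell_a(m)$ gains one outermost edge, on which $s_a$ and $t_a$ act as the identity. Therefore
$$\operatorname{Tr}M_{\xi'}(\gamma)=\Lambda^{|R|-|R'|}\sum_\xi K_{R'R}(\xi',\xi)\operatorname{Tr}M_\xi(\gamma),$$
and (2.1) shows that $R$ and $R'$ give the same value. Any two admissible rectangles lie in a common one, which proves the claim. Since $g$ is translation-invariant, (3.8) does not depend on where the loop is drawn either.

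*Step 3: properties.* A cyclic permutation of a loop is a loop that draws the same path. The cyclicity of $\operatorname{Tr}$ thus makes $\tau$ a trace.

Within each defining relation, all words have the same ends in the quiver, the same letters $U_a$ and the same total displacement. After multiplication by words on both sides, either all the terms are loops or none is. In the first case Step 1 applies, and in the second case all the terms have trace zero. Hence $\tau$ vanishes on $I$.

Let $\gamma$ be the word in (3.4) for a rectangle $R_0$ with boundary values $\xi^0$. Its domains partition $R\setminus R_0$, so
$$\operatorname{Tr}M_\xi(\gamma)=\Lambda^{|R_0|-|R|}K_{RR_0}(\xi,\xi^0).$$
By (2.1), $\tau(\gamma)=g_{R_0}(\xi^0)$. In the same way, $\tau(U_0U_1U_2U_3)=\Lambda^{-|R|}\sum_\xi g_RZ_R=1$. ∎

### 3.4. Relation with the guillotine operad

We recall the hypothesis of [18, Theorem 10].

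A *ROPE* is a family $\mathcal B$ of vector spaces with associative gluing maps. There is one space for each shape obtained by guillotine cuts: rectangles, half-strips, corners, strips, half-planes and the plane. The spaces of the rectangles and of the plane are $\mathbb R$, and rectangles act by scalar multiplication.

The eigen-element conditions are written in $\mathcal E=\mathcal T\otimes\mathcal B$, where $\mathcal T$ is the canonical structure of [18, §3.4]. An element of $\mathcal E$ is a finitely supported $\mathcal B$-valued function of the boundary configurations of the shape. An infinite boundary line carries configurations of arbitrary finite length. Gluing multiplies in $\mathcal B$ and sums over the configurations on the cut. The side and corner elements are viewed in $\mathcal E$ with empty configurations on their infinite lines.

Definitions 5.4 and 5.6–5.9 of [18], summarised in §5.6.1 there, ask for the following two properties.

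**(E1)** Take a shape that is infinite towards side $a$. In the direction parallel to that side, each of its two ends may be finite or infinite. Cut the shape, parallel to side $a$, into three parts:

- an outer part, which carries $p$ elements $A_a$, with a corner element at each infinite end;
- a middle part of thickness $n$, which carries a $p\times n$ block of weights $\mathsf W$, with $n$ side elements at each infinite end;
- an inner part, possibly empty or unbounded, which carries an arbitrary element $T$.

There must be a linear map $\Phi$, independent of $p$ and $T$ once the shape is fixed, that deletes the middle part. In doing so, it multiplies the result by $\Lambda^{pn}$, and by the $n$-th power of a side eigenvalue for each infinite end. When both ends are infinite, the outer part must be non-zero.

**(E2)** Cut a shape with two infinite ends, perpendicularly to side $a$, into two shapes with one infinite end. Applying their maps $\Phi$ and then gluing must agree, on the elements of (E1), with gluing and then applying $\Phi$.

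**Proposition 3.3.** *A positive solution satisfies the hypothesis of [18, Theorem 10], with the boundary weights (3.4) and with bulk eigenvalue $\Lambda$. All side eigenvalues equal $1$, and the morphisms on the plane are the identity.*

*Proof.* We first build the ROPE, following the pattern of [18, Proposition 4.1]. An unbounded shape other than the plane meets the circle at infinity in one arc, or in two arcs for a strip. Attach to the shape the tensor product of one copy of $\mathcal A$ per arc. Attach $\mathbb R$ to the plane, to rectangles and to shapes of zero width.

To glue shapes, multiply the elements counter-clockwise along each arc. If the resulting shape is the plane, apply $\tau$ to the cyclic product. Nesting partitions amounts to concatenating arcs, so these maps are associative. With $U_0,U_1,U_2,U_3$ on the South-East, North-East, North-West and South-West corners, the boundary weights are those of (3.4).

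We now define $\Phi$. At each finite end, the shape has a boundary line that runs to infinity towards side $a$. The arc facing side $a$ either starts or stops at this line. Remove the $n$ outermost values $u$ from the line, reading them from the inside outwards. Multiply the arc by $\mathbf s_a(u)$ on the left if it starts there, and by $\mathbf t_a(u)$ on the right if it stops there. Then sum over $u$. Components with fewer than $n$ values are sent to $0$, and the remaining values keep their positions relative to the base point. If there is no finite end, $\Phi$ is the identity.

Let us check (E1). At a finite end, $\Phi$ places $\mathbf s_a(u)$ or $\mathbf t_a(v)$ next to $\mathbf A_a(x)$. At an infinite end, the $n$ side elements do the same when they are moved through the corner by (3.6). In all cases the left-hand side of (3.5) appears. The factors coming from $T$ lie beyond the corner elements or on the other arc, and they are not affected. Hence (3.5) deletes the middle part with the factor $\Lambda^{pn}$. An outer part with two infinite ends is non-zero, since its pairing with the opposite one is $1$ by the proof of Proposition 3.1.

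For (E2), write the two halves as $X(u)$ and $X'(u')$, where $u$ and $u'$ are the $n$ outermost values on the cut. Applying the two maps and gluing gives, by (3.1),
$$\sum_{u,u'}X(u)\,\mathbf t_a(u)\mathbf s_a(u')\,X'(u')=\sum_uX(u)X'(u).$$
This is the result of gluing directly, on which $\Phi$ is the identity. ∎

### 3.5. The exact range of the construction

**Theorem 1** (converse and existence criterion). *Let $\mathsf W$ be any face weight, let $\mu$ be a Gibbs measure, and let $\Lambda>0$. The following statements are equivalent.*

1. *The measure $\mu$ is produced by [18, Theorem 10].*
2. *The measure $\mu$ is defined by a positive solution of the corner system with eigenvalue $\Lambda$.*
3. *All the defect weights $g^\mu_R(\xi)$ are finite.*

*They hold for every Gibbs measure of a strictly positive weight.*

*Proof.* Propositions 2.2 and 3.2 show that (3) implies (2). Proposition 3.3 shows that (2) implies (1).

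Assume (1), and let $g_R\ge0$ be the boundary weights given by the ROPE. The space of the plane is $\mathbb R$, so the maps $\Phi$ on it are scalars. Apply (E1) to the plane, with an arbitrary tensor placed on $R$, as in the proof of [18, Theorem 10]. This shows that $g_{R'}K_{R'R}$ is a multiple of $g_R$, for all boundary values. After normalising so that $\sum_\xi g_RZ_R=1$, we obtain a consistent family that defines $\mu$. Proposition 2.2 then gives (3).

If $\mathsf W>0$, then $Z_R>0$ everywhere, and (3) follows from the last statement of Proposition 2.2. ∎

Every $\Lambda>0$ occurs in this theorem. Algebra alone therefore cannot identify the eigenvalue with the free energy, and a norm is needed.

## 4. Bounded solutions and the Perron–Frobenius property

### 4.1. The eigenvalue is the free energy

**Theorem 2** (rigidity of the eigenvalue). *Let $\mathsf W$ be any face weight. Every bounded solution satisfies $|\Lambda|\le e^P$. If the solution is also positive, with Gibbs measure $\mu$, then there is a constant $c$ such that*
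$$\big|\log Z_R(\xi)-|R|\log\Lambda\big|\le c\,|\partial R|-\log\mu(\xi)\tag{4.1}$$
*whenever $\mu(\xi)>0$. In particular, $\log\Lambda=f(\mu)$.*

*Proof.* By boundedness, there is $c$ such that $|\tau(\gamma)|\le e^{c|\partial R|}$ for every rectangle $R$ and every word of length $|\partial R|+4$. In particular $|g_R|\le e^{c|\partial R|}$. Proposition 3.1 gives $|\Lambda|^{|R|}\le e^{c|\partial R|}\sum_\xi Z_R(\xi)$, so $|\Lambda|\le e^P$.

Suppose that the solution is positive. Then
$$\mu(\xi)=\Lambda^{-|R|}g_R(\xi)Z_R(\xi)\le e^{c|\partial R|}\Lambda^{-|R|}Z_R(\xi),$$
which is one half of (4.1).

The other half uses the invertibility of the morphisms. Let $R$ have size $(p,q)$, and write $Z_R(\xi)=Z^0_{p,q}(y;u,x,v)$. By (3.1) and (3.5),
$$\mathbf t_0(u)\mathbf A_0(y)\mathbf s_0(v)=\Lambda^{-pq}\sum_{x'}Z^0_{p,q}(y;u,x',v)\,\mathbf A_0(x').$$
Multiply on the right by $U_0U_1\mathbf A_2(\bar x)U_2U_3$ and take the trace. The left-hand side becomes the trace of a word of length $|\partial R|+4$. On the right-hand side, all terms are non-negative by Proposition 3.1. Keeping only the term $x'=x$, we get
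$$e^{c|\partial R|}\ge\Lambda^{-pq}Z_R(\xi)\,\mu(x)\ge\Lambda^{-pq}Z_R(\xi)\,\mu(\xi).$$
This proves (4.1).

The expectation of the right-hand side of (4.1) is at most $(c+\log N)|\partial R|$. Lemma 2.1, applied to large squares, gives $\log\Lambda=f(\mu)$. ∎

### 4.2. A criterion for boundedness

A *comb* is a finite row of columns of faces standing on a common horizontal or vertical base line, on either side of it. Two consecutive columns are glued along some number of their edges nearest to the base, and they are left unglued beyond that. The boundary $\partial D$ of a comb $D$ consists of its unglued edges, and $Z_D$ is defined as for a domain. Rectangles are combs.

**Lemma 4.1** (realisation on a Hilbert space). *Let $\Lambda>0$ and $C\ge1$, and suppose that*
$$Z_D(\xi)\le C^{|\partial D|}\Lambda^{|D|}\quad\text{for all combs }D\text{ and all }\xi.\tag{4.2}$$
*Then there are a separable Hilbert space $\mathcal H$, a vector $\Omega\in\mathcal H$, and bounded operators on $\mathcal H$ satisfying (3.1)–(3.3), with the following property. For every consistent family $g$ with eigenvalue $\Lambda$ such that*
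$$g_R\le C^{|\partial R|}\quad\text{for all }R,\tag{4.3}$$
*there is a vector $v_g$, affine in $g$, such that $b\mapsto\langle v_g,b\,\Omega\rangle$ is a trace on the algebra generated by these operators and represents $g$ through (3.4).*

*Proof.* We first show that the trace (3.8) satisfies $\tau(\gamma)\le C_1^{|\gamma|}$, where $C_1$ depends only on $C$ and $N$. Up to a cyclic permutation, a loop can be written $\gamma=\gamma_0U_0\gamma_1U_1\gamma_2U_2\gamma_3U_3$, where $\gamma_a$ is a word in $A_a,s_a,t_a$. Let $R$ be the smallest rectangle that contains the path in its interior. Then $|\partial R|\le2|\gamma|$.

By (3.1), a word in $s_a$ and $t_a$ reduces either to $0$ or to some $\mathbf s_a(u)\mathbf t_a(v)$. Placed between two letters $A_a$, such a word glues the two columns near the base and prescribes the values $u$ and $v$ on their remaining edges. Consequently, each entry of $M_\xi(\gamma_a)$ is $0$, $1$, or $\Lambda^{-|D|}$ times a value of $Z_D$, where $D$ is a comb with $|\partial D|\le2|\gamma_a|+|\partial R|$. The entries of $M_\xi(U_a)$ have the same form, with $D$ a rectangle inside $R$.

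The right-hand side of (3.8) is a sum of at most $N^{9|\partial R|}$ terms. Each term is the product of a value of $g_R$ and eight such entries. The bound on $\tau(\gamma)$ follows from (4.2) and (4.3).

Let $k$ be the number of letters and fix $\rho>C_1\sqrt k$. Complete $\mathcal F$ to a Hilbert space $\mathcal H_0$ in which the basis words are orthogonal, with $\|\gamma\|=\rho^{|\gamma|}$. Left multiplication by a letter has norm at most $\rho$ and preserves the closure $\bar I$ of $I$. We thus obtain bounded operators on $\mathcal H=\mathcal H_0/\bar I$, and they satisfy (3.1)–(3.3). Let $\Omega$ be the class of the unit.

Since
$$\sum_\gamma\tau(\gamma)^2\rho^{-2|\gamma|}\le\sum_n\big(kC_1^2/\rho^2\big)^n<\infty,$$
the form $\tau$ is continuous on $\mathcal H_0$. It vanishes on $\bar I$, so it is represented by a vector $v_g\in\mathcal H$. This gives $\tau(b)=\langle v_g,b\,\Omega\rangle$. ∎

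### 4.3. Positive weights and weights with a safe state

**Definition 4.1.** A non-zero weight has a *safe state* if there are elements of $S_1$ and $S_2$, both denoted by $0$, such that replacing any argument of $\mathsf W$ by $0$ preserves the property $\mathsf W>0$.

Strictly positive weights have a safe state. The midpoints of the edges form a rotated square lattice, and each bond of this lattice lies in exactly one face. The definition therefore covers the Ising and Potts models, at every positive temperature and in any field, as well as the hard-core model.

**Theorem 3** (two-dimensional Perron–Frobenius theorem). *Let $\mathsf W$ be strictly positive, or more generally have a safe state.*

1. *Equations (3.1)–(3.3), with $\Lambda=e^P$, are solved by bounded operators on a separable Hilbert space. There are a vector $\Omega$ and an affine map $\mu\mapsto v_\mu$ on the set of all Gibbs measures such that these operators, with the trace $b\mapsto\langle v_\mu,b\,\Omega\rangle$, form a bounded positive solution that defines $\mu$.*
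2. *The number $e^P$ is the only eigenvalue of a bounded positive solution. It dominates in modulus the eigenvalue of every bounded solution.*
3. *The families (3.4) of bounded positive solutions are in affine bijection with the Gibbs measures.*

*Proof.* Let $\kappa$ be the ratio between the largest and the smallest positive value of $\mathsf W$. Setting the boundary values to $0$ affects at most $|\partial D|$ faces. Hence, for every domain or comb,
$$Z_D(\xi)\le\kappa^{|\partial D|}Z_D(0).\tag{4.4}$$

Conversely, let $D$ be a domain with $Z_D(\xi)>0$. Take a configuration of positive weight with boundary value $0$. On every face that has an edge in $\partial D$, set the interior edges to $0$. Then put $\xi$ on $\partial D$. The new configuration has positive weight. Indeed, each of its faces is obtained by setting values to $0$, either in the old configuration or in a fixed configuration of positive weight with boundary $\xi$. At most $4|\partial D|$ faces are changed, and the map is at most $N^{3|\partial D|}$-to-one. Thus
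$$Z_D(0)\le(N^3\kappa^4)^{|\partial D|}Z_D(\xi).\tag{4.5}$$

Let $\mu$ be a Gibbs measure. Lemma 2.1, (4.4) and (4.5) give
$$\big|\log Z_D(0)-|D|f(\mu)\big|\le c\,|\partial D|\tag{4.6}$$
for every domain, where $c$ depends only on $\mathsf W$. Taking large squares and using (4.4), we find $f(\mu)=P$.

If $\bar D$ is the domain obtained by closing the slits of a comb $D$, then $Z_D(0)\le Z_{\bar D}(0)$. Together with (4.4) and (4.6), this proves (4.2) for $\Lambda=e^P$.

Now let $R$ lie in the interior of $R'$. Setting the values on $\partial R$ to $0$ gives
$$K_{R'R}(\xi',\xi)\,Z_R(0)\le\kappa^{|\partial R|}K_{R'R}(\xi',0)\,Z_R(0)\le\kappa^{|\partial R|}Z_{R'}(\xi').\tag{4.7}$$
Therefore $g^\mu_R\le\kappa^{|\partial R|}/Z_R(0)$. By (4.6), the family $(\Lambda^{|R|}g^\mu_R)$ satisfies (4.3), with a constant that does not depend on $\mu$.

By (4.7), $K_{R'R}(\xi',\xi)>0$ implies $Z_{R'}(\xi')>0$. For such $\xi'$, any consistent family that defines $\mu$ takes the value $\Lambda^{|R'|}\mu(\xi')/Z_{R'}(\xi')$. By (2.1), this family is therefore unique for a given $\Lambda$, and it is affine in $\mu$.

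Lemma 4.1 now gives (1). Theorem 2 and the equality $f(\mu)=P$ give (2). Statement (3) follows from (1), (2) and the uniqueness just proved. ∎

### 4.4. Normal transfer matrices and the six-vertex model

For $w,z\in S_2$, let $L_n(w,z)$ be the partition function of a row of $n$ faces, with $w$ on the West and $z$ on the East. We view it as a matrix with rows indexed by the South values and columns indexed by the North values. The periodic transfer matrix is $T_n=\sum_wL_n(w,w)$.

**Definition 4.2.** A weight is *normal* if the following two properties hold, both for rows and for columns.

1. For all $w$ and $z$, there is $k\ge1$ such that $L_k(w,z)\ne0$.
2. Every $T_n$ commutes with its transpose.

**Theorem 4** (normal weights). *A normal weight has a positive solution with eigenvalue $e^P$, made of bounded operators on a Hilbert space and a continuous trace.*

*Proof.* *Step 1: norms of rows.* Let $m_n(w,z)$ be the Euclidean operator norm of $L_n(w,z)$, and let $m_n=\sum_{w,z}m_n(w,z)$. We have
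$$L_{n+k}(w,z)=\sum_uL_n(w,u)\otimes L_k(u,z),$$
and the norm is monotone on non-negative matrices. Hence
$$\max_u m_n(w,u)m_k(u,z)\le m_{n+k}(w,z)\le\sum_um_n(w,u)m_k(u,z).$$

The upper bound makes $m_n$ submultiplicative. So $\lambda=\lim m_n^{1/n}$ exists, and $m_n\ge\lambda^n$. The lower bound gives $m_n(w,w)\le\lambda^n$. By property (1), $\lambda>0$, and there is $c_0>0$ such that $c_0\,m_n(w,z)\le m_{n+k}(w,w)$ for some $k$ in a fixed finite range. We deduce that there are constants $C,c>0$ with
$$\|L_n(w,z)\|\le C\lambda^n\ \text{ for all }n,\qquad \|T_n\|\ge c\lambda^n\ \text{ for infinitely many }n.\tag{4.8}$$

The first inequality bounds the partition function of a square of side $n$ by $(C\lambda^n)^n$, so $e^P\le\lambda$. By normality, $r_n=\|T_n\|$ is the spectral radius of $T_n$. Thus $r_n^n$ is at most the sum of the entries of $T_n^n$, which is at most $\sum_\xi Z_{[0,n]^2}(\xi)$. The second inequality then gives $\lambda\le e^P$. Hence $\lambda=e^P=:\Lambda$. The same argument applies to columns, with the same $\Lambda$.

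*Step 2: combs.* The partition function of a comb is an entry of a product of column (or row) matrices, separated by $0$–$1$ matrices of norm at most $1$. By (4.8), it is at most $C^p\Lambda^{|D|}$, where $p$ is the number of columns. This proves (4.2).

*Step 3: boundary weights.* Take $n$ such that $r_n\ge c\Lambda^n$. Choose a non-negative unit vector $\psi$ with $T_n\psi=r_n\psi$. By averaging, we may assume that $\psi$ is invariant under cyclic shifts. By normality, $T_n^{\mathsf T}\psi=r_n\psi$ as well.

Let $R$ have size $(p,q)$ with $p<n$. Let $x,y$ be its South and North values, read from left to right, and let $w,z$ be its West and East values, read from bottom to top. Set
$$g^{(n)}_R=\Lambda^{pq}r_n^{-q}\,\big\langle\psi,\ \big(E_{xy}\otimes L_{n-p}(z_1,w_1)\cdots L_{n-p}(z_q,w_q)\big)\psi\big\rangle,$$
where $E_{xy}$ is a matrix unit. This is the weight of the exterior of $R$ on a cylinder of perimeter $n$.

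These functions satisfy (2.1) for rectangles of width less than $n$. Indeed, summing over a row added at the top or at the bottom produces a factor $T_n$, which acts on $\psi$ as $r_n$. Summing over a column added on the East recombines $L_1$ and $L_{n-p-1}$ into $L_{n-p}$. The West side reduces to the same computation by the cyclic invariance of $\psi$. Filling $R$ gives $\Lambda^{pq}r_n^{-q}\langle\psi,T_n^q\psi\rangle=\Lambda^{pq}$.

By (4.8),
$$0\le g^{(n)}_R\le\Lambda^{pq}(c\Lambda^n)^{-q}(C\Lambda^{n-p})^q=(C/c)^q .$$
A subsequential limit as $n\to\infty$ is a consistent family that satisfies (4.3). We conclude by Lemma 4.1. ∎

**Corollary 4.2.** *For all $\mathsf a,\mathsf b,\mathsf c>0$, the six-vertex model has a bounded positive solution with eigenvalue $e^P$, and so satisfies the hypothesis of [18, Theorem 10].*

*Proof.* The states are $\pm1$. The weight is $\mathsf a$ if the four values are equal, $\mathsf b$ if $x_0=x_2=-x_1=-x_3$, $\mathsf c$ if $x_0=x_1=-x_2=-x_3$, and $0$ otherwise. It is invariant under the reflection in the diagonal, so it suffices to consider rows. Property (1) holds with $k=1$.

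Exchanging $x_0$ and $x_2$, while changing the signs of $x_1$ and $x_3$, exchanges $\mathsf a$ and $\mathsf b$. Hence $T_n(\mathsf a,\mathsf b,\mathsf c)^{\mathsf T}=T_n(\mathsf b,\mathsf a,\mathsf c)$. Two six-vertex transfer matrices with the same value of $\Delta=(\mathsf a^2+\mathsf b^2-\mathsf c^2)/2\mathsf{ab}$ commute [3, Chapter 9]. This gives property (2). ∎

Property (2) also holds whenever $\mathsf W$ is invariant under $x_0\leftrightarrow x_2$ and under $x_1\leftrightarrow x_3$. The dimer model is an example.

## 5. Obstructions

One would like Theorem 3 to extend to every weight that tiles the plane. In dimension one, existence always holds once the matrix is restricted to a suitable irreducible component. In dimension two, even this weaker statement is false.

**Theorem 5** (sharpness).

1. *There is a weight that tiles the plane and none of whose Gibbs measures is produced by [18, Theorem 10].*
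2. *There is a weight that tiles the plane such that neither it, nor any weight obtained from it by replacing some values by $0$, has a bounded positive solution.*
3. *It is undecidable whether a $\{0,1\}$-valued weight has a positive solution. The same holds for bounded positive solutions.*

*Proof.* (1) Let $S_1$ be a point, let $S_2=\{0,1\}$, and let $\mathsf W=\mathbf 1_{x_3\le x_1}$. Under any Gibbs measure, each row is stationary and non-decreasing, hence constant.

Let $R$ be a single face, and let $\xi$ have the value $1$ on the West and $0$ on the East. Let $R'$ extend $R$ by $m$ faces on the left and $m$ faces on the right. For either constant row, $Z_{R'}=1$ and $K_{R'R}=m$. Thus $g^\mu_R(\xi)=\infty$, and Theorem 1 applies.

(2) We use a sequence of the type considered by Oxtoby [16]. Set $u_0=0$, $v_0=1$, $m_k=2^{k+3}$, and
$$u_{k+1}=u_k^{\,m_k-1}v_k,\qquad v_{k+1}=v_k^{\,m_k-1}u_k .$$
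The density of the letter $1$ is at most $\sum_k1/m_k=1/4$ in $u_k$, and at least $3/4$ in $v_k$.

Let $X$ be the set of bi-infinite sequences that are, for every $k$, concatenations of the words $u_k$ and $v_k$. It is a non-empty subshift, defined by a recursively enumerable list of forbidden words. The words $u_k$ and $v_k$ occur with bounded gaps in every element of $X$. They therefore have positive probability under every invariant measure on $X$.

By the theorem of Aubrun and Sablik [1] and of Durand, Romashchenko and Shen [7], such a subshift is realised by tilings. More precisely, there is a finite set of Wang tiles, labelled by $\{0,1\}$, whose tilings of the plane have as labellings exactly the configurations with constant columns and rows in $X$.

Add the label of each tile to its South and North colours. This does not change the tilings of the plane, and it forces the labels to be constant on the columns of any finite tiling. Let $M$ be the number of tiles and fix $\beta>2\log M$. Give the weight $e^{\beta\ell}$ to a tile with label $\ell$, and the weight $0$ to every other face configuration.

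Suppose that this weight, possibly with some tiles deleted, has a bounded positive solution with measure $\mu$. Let $u$ be one of the words $u_k,v_k$. Let $p$ be its length, $j$ its number of ones, and $\pi>0$ its probability. For every $q$, some boundary configuration $\xi$ of the $p\times q$ rectangle has the labels $u$ on its South side and satisfies $\mu(\xi)\ge\pi N^{-2(p+q)}$. Moreover,
$$e^{\beta jq}\le Z_R(\xi)\le M^{pq}e^{\beta jq}.$$
Divide (4.1) by $q$ and let $q\to\infty$. With $c'=2(c+\log N)$, which does not depend on $u$, we get
$$\beta j-c'\le p\log\Lambda\le\beta j+p\log M+c'.$$
Taking $u=v_k$ on the left, $u=u_k$ on the right, and $k\to\infty$, we obtain
$$3\beta/4\le\log\Lambda\le\beta/4+\log M.$$
This contradicts the choice of $\beta$.

(3) A Wang tile set is *NW-deterministic* if each tile is determined by its North and West colours. Kari [13] proved that it is undecidable whether such a set tiles the plane. Let $\mathsf W$ be its indicator function.

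If there is a positive solution, its Gibbs measure is carried by tilings, so the set tiles the plane.

Conversely, suppose that the set tiles the plane, and let $\mu$ be a Gibbs measure. Filling faces in reading order shows that $Z_D\le1$ for every comb and that $K_{R'R}\le1$. Since $Z_{R'}(\omega_{\partial R'})=1$ almost surely, we have $g^\mu\le1$. Lemma 4.1, with $\Lambda=C=1$, then provides a bounded positive solution. ∎

## 6. Conclusion and perspectives

For positive weights, the hypothesis of Simon's theorem can be removed: every Gibbs measure comes from one finite system of equations, and boundedness forces the eigenvalue to be $e^P$. For weights with zeros, Theorem 1 gives the exact range of the construction, and Theorem 5 shows that no algorithm can decide whether this range is empty. Three limits of these results should be noted.

*The trace.* Our trace is a matrix coefficient. We do not know whether it can be replaced by the operator trace, with $U_0U_1U_2U_3$ of trace class, at a critical point.

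It cannot be replaced by the ordinary trace of non-negative matrices over a countable set, which would be a hidden Markov chain as in [18, §4.3.2], when $\mathsf W>0$ and $|S_2|\ge2$. In that case, (3.1) would make the products $\mathbf s_0(u)\mathbf t_0(u)$ into nested diagonal projections. Each hidden state would then select one configuration on a vertical half-line. Since $\mu(u)=\tau(\mathbf s_0(u)\mathbf t_0(u)U_0U_1U_2U_3)$, the law on that half-line would be atomic. But $\mu(u)$ tends to $0$ uniformly with the length of $u$, because all conditional probabilities are bounded away from $1$. This argument concerns our invertible morphisms only, and not the weaker ones of [18].

*Computation.* These are existence theorems. The operators of Theorem 3 are built from $\mathsf W$ and $P$, but they do not give $P$ in closed form. In particular, Corollary 4.2 does not replace the explicit Bethe Ansatz solution announced in [18].

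*Higher dimension.* Section 2 extends word for word to $\mathbb Z^d$. Section 3 relies on the boundary being a curve, and we have no finite system for $d\ge3$.

## References

1. N. Aubrun and M. Sablik, Simulation of effective subshifts by two-dimensional subshifts of finite type, *Acta Appl. Math.* 126 (2013), 35–63.
2. R. J. Baxter, Variational approximations for square lattice models in statistical mechanics, *J. Stat. Phys.* 19 (1978), 461–478.
3. R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.
4. E. Bodiot and D. Simon, Operadic structure of boundary conditions for two-dimensional Markov Gaussian random fields on the lattice, arXiv:2312.07230.
5. N. J. Calkin and H. S. Wilf, The number of independent sets in a grid graph, *SIAM J. Discrete Math.* 11 (1998), 54–60.
6. J. Cuntz, Simple $C^*$-algebras generated by isometries, *Comm. Math. Phys.* 57 (1977), 173–185.
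7. B. Durand, A. Romashchenko and A. Shen, Effective closed subshifts in 1D can be implemented in 2D, arXiv:1003.3103.
8. M. T. Fishman, L. Vanderstraeten, V. Zauner-Stauber, J. Haegeman and F. Verstraete, Faster methods for contracting infinite 2D tensor networks, arXiv:1711.05881.
9. O. Foda, M. Jimbo, T. Miwa, K. Miki and A. Nakayashiki, Vertex operators in solvable lattice models, arXiv:hep-th/9305100.
10. H. Föllmer, On entropy and information gain in random fields, *Z. Wahrsch. Verw. Gebiete* 26 (1973), 207–217.
11. J. Garre Rubio, A. Molnár, N. Schuch and F. Verstraete, The local characterization of global tensor network eigenstates, arXiv:2603.28349.
12. M. Jimbo and T. Miwa, *Algebraic Analysis of Solvable Lattice Models*, CBMS Regional Conference Series 85, AMS, 1995.
13. J. Kari, The nilpotency problem of one-dimensional cellular automata, *SIAM J. Comput.* 21 (1992), 571–586.
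14. W. Krieger, On dimension functions and topological Markov chains, *Invent. Math.* 56 (1980), 239–250.
15. T. Nishino and K. Okunishi, Corner transfer matrix renormalization group method, *J. Phys. Soc. Japan* 65 (1996), 891–894.
16. J. C. Oxtoby, Ergodic sets, *Bull. Amer. Math. Soc.* 58 (1952), 116–136.
17. D. Ruelle, *Thermodynamic Formalism*, second edition, Cambridge University Press, 2004.
18. D. Simon, Operads and the Markov Property on the square lattice, arXiv:2306.11126 (numbering of the revised version, in eight chapters).
19. S. Zachary, Countable state space Markov random fields and Markov chains on trees, *Ann. Probab.* 11 (1983), 894–903.
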